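\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of Threshold Optimality\\ in the $N$-Shaped Bipartite Matching Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a dynamic bipartite matching model, demand and supply items arrive at random and incur a holding cost until they are matched along an edge of a given graph. For the $N$-shaped graph, Cadas, Doncel and Bu\v{s}i\'c proved that it is optimal to give priority to the two end edges and to use the diagonal edge only above a threshold. We give a short, self-contained proof of this theorem, for the discounted and the average cost and for all the cost functions they allow. We write down one explicit function of one integer variable, check one inequality, and sum it over time. No result on Markov decision processes or Markov chains is used. For linear costs, the proof gives the optimal threshold in closed form under both criteria.
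\end{abstract}

\section{Introduction}

Matching problems in which both sides of the market arrive over time occur in organ exchange, ridesharing and the management of power grids. In such systems it can be worth leaving two compatible items unmatched, because each of them may be needed later by an item that has no other partner.

The bipartite matching model is a queueing model of this trade-off. It was introduced in \cite{CKW} under the first come first served discipline, whose stationary regime is described in \cite{ABMW}. Its stability under general policies is studied in \cite{BGM}. For holding costs, asymptotically optimal policies are constructed in \cite{BM}, and in \cite{GW,NBM} for related models.

An exact solution for the $N$-shaped graph is due to Cadas, Doncel and Bu\v{s}i\'c \cite{CDB}; see \cite{CDB2} for the journal version. They show that a threshold policy is optimal for the discounted and for the average cost. The proof in \cite{CDB} checks, case by case, that the dynamic programming operator preserves six properties of the value function. It then applies two general theorems on structured policies with unbounded costs (see \cite{Put}), together with a stability theorem from \cite{BGM}. The average cost threshold comes from a separate computation of a stationary distribution. The same dynamic programming method is used in \cite{JM} for single arrivals.

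The closest alternative approach is that of Bu\v{s}i\'c and Meyn \cite{BM}. They bound the average cost from below by that of a one-dimensional inventory model, whose state is akin to the imbalance process of \cite{GW}. They quote \cite[Theorem 9.7.2]{Meyn} for the optimality of a threshold in that model. Their bound is attained on the $N$-shaped graph, and we start from their reduction (Lemma~\ref{lem:imbalance}). However, the reduction only moves the difficulty into the inventory theorem. The usual proof of such a theorem propagates convexity along value iteration, passes to the infinite horizon, and then takes a limit of relative value functions; see \cite{Fei} for this method. The threshold is computed afterwards.

We replace all these steps by an explicit formula. After the reduction, the argument has two parts.
\begin{itemize}
\item We define the threshold in advance, as a minimizer of a geometrically weighted average of the cost. A second geometric sum gives a monotone potential function, and the inequality that it must satisfy reduces to an algebraic identity (Lemma~\ref{lem:potential}).
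\item We sum this inequality over time. This bounds the cost of every policy from below, with equality for the threshold policy (Proposition~\ref{prop:sum}). Both optimality theorems follow from this one bound.
\end{itemize}
The proof compares the threshold policy directly with every history-dependent randomized policy, and it does not presuppose that an optimal policy exists. It also gives the discounted threshold, which is not computed in \cite{CDB}.

The ideas behind the formula come from singular control. The identity in Lemma~\ref{lem:potential} is the Wiener--Hopf factorization of a simple random walk. For L\'evy processes, this factorization is applied to one-sided control in \cite{Sex,FS}, in the latter through the representation theorem of Bank and El Karoui \cite{BEK}. Our choice of threshold is the discrete analogue of the barrier of Noba and Yamazaki \cite{NY}. Related indices and logarithmic formulas for base-stock levels are known for make-to-stock queues \cite{VW,NM}, and explicit potentials that are correct up to a bounded error are used in \cite{BM,NBM}. Our contribution is an exact and elementary form of these ideas that settles the matching problem under both criteria. None of these results is used in the proofs.

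Section~\ref{sec:model} presents the model and reduces it to one dimension. Section~\ref{sec:N} proves the theorem and computes the threshold. Section~\ref{sec:minus} transfers the result to complete graphs minus one edge, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app} checks that our setting contains that of \cite{CDB}.

\section{Model Description}\label{sec:model}

The $N$-shaped graph has demand nodes $d_1,d_2$ and supply nodes $s_1,s_2$. Writing $(i,j)$ for the pair $(d_i,s_j)$, its edges are the \emph{end edges} $(1,1)$ and $(2,2)$ and the \emph{diagonal edge} $(1,2)$. Let $\N=\{0,1,\dots\}$. Queue length vectors belong to
\[
\mathcal Q=\{x\in\N^4: x_{d_1}+x_{d_2}=x_{s_1}+x_{s_2}\},
\]
and $e_{ij}\in\mathcal Q$ consists of one item in $d_i$ and one item in $s_j$.

In each time slot, one demand item and one supply item arrive, independently of each other. The first joins $d_1$ with probability $\alpha$, and $d_2$ otherwise. The second joins $s_1$ with probability $\beta$, and $s_2$ otherwise. The arrivals $A(1),A(2),\dots$ are thus i.i.d.\ copies of a random vector $A$ with values among the four vectors $e_{ij}$. We assume the stability condition $0<\beta<\alpha<1$ and set
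\[
p=\mathbb P(A=e_{12})=\alpha(1-\beta),\qquad r=\mathbb P(A=e_{21})=\beta(1-\alpha),\qquad \rho=r/p\in(0,1).
\]

The state at time $n$ is $Y(n)=(Q(n),A(n))$, where $Q(n)\in\mathcal Q$ counts the waiting items. The initial state $Y(0)=y$ is given. The controller observes $X(n)=Q(n)+A(n)$ and matches $U_{ij}(n)\in\N$ pairs on each edge $(i,j)$, subject to
\[
Q(n+1)=X(n)-U_{11}(n)e_{11}-U_{22}(n)e_{22}-U_{12}(n)e_{12}\in\mathcal Q .
\]
A \emph{policy} $\pi$ is any way of making these choices, possibly randomized and history-dependent, such that $A(n)$ is independent of $Q(n)$ for all $n\ge1$. Given a cost function $c\ge0$, the discounted cost for $0<\theta<1$ and the average cost are
\[
v^\pi_\theta(y)=\sum_{n\ge0}\theta^n\,\E\, c(Y(n)),\qquad
g^\pi(y)=\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\E\, c(Y(n)).
\]
(For $\theta=0$, all policies have the same cost.) A policy is \emph{optimal} if it minimizes the criterion over all policies, for every $y$.

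\begin{definition}[Imbalance]
The imbalance of $x\in\mathcal Q$ is $\delta(x)=x_{d_1}-x_{s_1}=x_{s_2}-x_{d_2}$. For $z\in\Z$, let $\sigma(z)=z^+e_{12}+z^-e_{21}$, where $z^\pm=\max(\pm z,0)$.
\end{definition}

Comparing coordinates, we see that every $x\in\mathcal Q$ satisfies
\begin{equation}\label{eq:decomp}
x=\sigma(\delta(x))+\min(x_{d_1},x_{s_1})\,e_{11}+\min(x_{d_2},x_{s_2})\,e_{22}.
\end{equation}

\begin{definition}[Threshold policy]
Let $t\in\N\cup\{\infty\}$. When it observes $x$, the policy $\pi_t$ matches as many pairs as possible on the two end edges, and then $(\delta(x)-t)^+$ pairs on the diagonal edge. By \eqref{eq:decomp}, it leaves the queues at $\sigma(\min(\delta(x),t))$.
\end{definition}

Let $\bar c(q)=\E\,c(q,A)$ and $h(z)=\bar c(\sigma(z))$. We call a function $u:\Z\to[0,\infty)$ \emph{tame} if, for every $\lambda>1$, we have $u(-n)=O(\lambda^n)$ as $n\to+\infty$. The following assumption is in force throughout.

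\begin{assumption}\label{ass}
(a) $\bar c(q+e_{11})\ge\bar c(q)$ and $\bar c(q+e_{22})\ge\bar c(q)$ for all $q\in\mathcal Q$. (b) $h$ is convex on $\Z$ and nonincreasing on $\{z\le0\}$. (c) $h$ is tame.
\end{assumption}

It holds for every linear cost $c(q,a)=\sum_k c_k(q_k+a_k)$ with $c_k\ge0$, since then
\begin{equation}\label{eq:linear}
h(z)=h(0)+c_+z^++c_-z^-,\qquad c_+=c_{d_1}+c_{s_2},\quad c_-=c_{d_2}+c_{s_1}.
\end{equation}
It also holds for all the nonlinear costs allowed in \cite{CDB}; see Appendix~\ref{app}.

\subsection{Preliminaries}\label{sec:prelim}

Let $Z_n=\delta(Q(n))$ and $W_n=\delta(X(n))$ be the imbalances before and after the arrival at time $n$. Both are at most $K+n$ in absolute value, where $K$ is the number of demand items in $X(0)$. In particular, they take finitely many values. The variable $\xi=\delta(A)$ equals $1$, $-1$ and $0$ with probabilities $p$, $r$ and $1-p-r$.

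\begin{lemma}\label{lem:imbalance}
Let $n\ge1$. Under every policy, $W_n-Z_n$ is distributed as $\xi$ and independent of $Z_n$, and
\[
Z_n\le W_{n-1},\qquad \E\,c(Y(n))\ge\E\,h(Z_n).
\]
Under $\pi_t$, we have $Z_n=\min(W_{n-1},t)$ and $\E\,c(Y(n))=\E\,h(Z_n)$.
\end{lemma}

\begin{proof}
The map $\delta$ is linear, with $\delta(e_{11})=\delta(e_{22})=0$ and $\delta(e_{12})=1$. Hence $W_n-Z_n=\delta(A(n))$ and $Z_n=W_{n-1}-U_{12}(n-1)$. By independence, $\E\,c(Y(n))=\E\,\bar c(Q(n))$. By \eqref{eq:decomp} and Assumption~\ref{ass}(a), $\bar c(Q(n))\ge h(Z_n)$. Under $\pi_t$, we have $Q(n)=\sigma(\min(W_{n-1},t))$.
\end{proof}

This already settles the case where $h$ is nonincreasing on all of $\Z$. Indeed, every policy satisfies $Z_n\le W_0+\sum_{k=1}^{n-1}\delta(A(k))$, with equality under $\pi_\infty$. So $\pi_\infty$ minimizes $\E\,c(Y(n))$ for every $n$, and it is optimal for both criteria. In the remaining case, convexity gives $h(z)\to\infty$ as $z\to+\infty$. We assume this in Sections~\ref{sec:potential} and~\ref{sec:rule}.

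\section{$N$-shaped graph}\label{sec:N}

We first construct the threshold and the potential function. We then compare $\pi_t$ with an arbitrary policy over a finite horizon, and deduce Theorems~\ref{thm:disc} and~\ref{thm:avg}. The construction is the same for all $\theta\in(0,1]$, and $\theta=1$ corresponds to the average cost.

\subsection{Potential Function Properties}\label{sec:potential}

The function $\varphi(\gamma)=\E\,\gamma^{\xi}=p\gamma+(1-p-r)+r/\gamma$ decreases strictly from $+\infty$ to $1$ on $(0,\rho]$. So for each $\theta\in(0,1]$ there is a unique $\gamma=\gamma_\theta\in(0,\rho]$ such that
\begin{equation}\label{eq:root}
\theta\,\bigl(p\gamma+(1-p-r)+r/\gamma\bigr)=1 .
\end{equation}
It is continuous in $\theta$, and $\gamma_1=\rho$.

\begin{definition}[Averaged cost]
For $\theta\in(0,1]$ and $z\in\Z$, let
\[
f_\theta(z)=(1-\gamma_\theta)\sum_{i\ge0}\gamma_\theta^{\,i}\,h(z-i),\qquad m_\theta=\inf_{z\in\Z}f_\theta(z).
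\]
\end{definition}

\begin{lemma}\label{lem:f}
The function $f_\theta$ is finite, tame and convex, and it attains its minimum at some $t\in\N$. Moreover, $m_\theta$ is continuous in $\theta\in(0,1]$.
\end{lemma}

\begin{proof}
For every $\lambda\in(1,1/\rho)$ there is a constant $C$ such that $h(z)\le C\lambda^{-z}$ for $z\le0$. Hence the series converges uniformly in $\theta$, each $f_\theta(z)$ is continuous in $\theta$, and $f_\theta(z)\le C\lambda^{-z}/(1-\rho\lambda)$ for $z\le0$. Like $h$, the function $f_\theta$ is convex, and nonincreasing on $\{z\le0\}$. Finally, $f_\theta(z)\ge(1-\rho)h(z)\to\infty$ as $z\to+\infty$, while $f_\theta(0)\le C/(1-\rho\lambda)$. So $m_\theta=\min_{0\le z\le M}f_\theta(z)$ for some $M$ that does not depend on $\theta$.
\end{proof}

For the rest of this subsection and the next, fix $\theta\in(0,1]$ and a minimizer $t\in\N$ of $f_\theta$, and drop the index $\theta$.

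\begin{definition}[Potential function]
For $z\in\Z$, let
\[
F(z)=\frac{f(\min(z,t))-m}{1-\gamma},\qquad
V(z)=\frac{\gamma}{\theta r}\sum_{j\ge0}\Bigl(\frac\gamma\rho\Bigr)^{j}F(z+j).
\]
The sum has finitely many nonzero terms, since $F(z)=0$ for $z\ge t$.
\end{definition}

\begin{lemma}\label{lem:potential}
The function $V$ is nonnegative, nonincreasing and tame, and $V(z)=0$ for $z\ge t$. For all $z\in\Z$,
\begin{equation}\label{eq:key}
h(z)-m\ \ge\ V(z)-\theta\,\E\,V(z+\xi),\qquad\text{with equality if } z\le t .
\end{equation}
\end{lemma}

\begin{proof}
The convex function $f$ is nonincreasing up to $t$ and nondecreasing from $t$ on. So $F$ is nonnegative, nonincreasing and zero from $t$ on, and the same holds for $V$, term by term. For $z\le t$ we have $V(z)\le\frac{\gamma}{\theta r}(t-z)F(z)$, so $V$ is tame.

Separating the first term in the sums that define $f$ and $V$ gives
\begin{equation}\label{eq:rec}
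(1-\gamma)h(z)=f(z)-\gamma f(z-1),\qquad F(z)=\theta\Bigl(\frac r\gamma V(z)-pV(z+1)\Bigr).
\end{equation}
The second relation and \eqref{eq:root} yield
\[
F(z)-\gamma F(z-1)=\theta\Bigl(\Bigl(\frac r\gamma+p\gamma\Bigr)V(z)-pV(z+1)-rV(z-1)\Bigr)=V(z)-\theta\,\E\,V(z+\xi).
\]
If $z\le t$, the left-hand side equals $h(z)-m$, by the first relation in \eqref{eq:rec}. If $z>t$, it equals $0$. In that case $f(z)\ge f(z-1)$, so the same relation gives $h(z)\ge f(z-1)\ge m$.
\end{proof}

\subsection{Optimal decision rule}\label{sec:rule}

A matching can only lower the imbalance, so it can only raise the potential. The policy $\pi_t$ uses the diagonal edge only where the potential is flat, and it keeps the imbalance in the region where \eqref{eq:key} is an equality. This gives the following comparison.

\begin{proposition}\label{prop:sum}
For every policy, every initial state and every $N\ge1$,
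\begin{equation}\label{eq:sum}
\sum_{n=1}^N\theta^n\bigl(\E\,c(Y(n))-m\bigr)\ \ge\ \theta V(W_0)-\theta^{N+1}\,\E\,V(W_N),
\end{equation}
and equality holds for $\pi_t$.
\end{proposition}

\begin{proof}
For $n\ge1$,
\begin{align*}
\E\,c(Y(n))-m&\ge\E\,h(Z_n)-m&&\text{by Lemma~\ref{lem:imbalance},}\\
&\ge\E\,V(Z_n)-\theta\,\E\,V(W_n)&&\text{by \eqref{eq:key} and independence,}\\
&\ge\E\,V(W_{n-1})-\theta\,\E\,V(W_n)&&\text{since } Z_n\le W_{n-1}.
\end{align*}
Under $\pi_t$, the first inequality is an equality by Lemma~\ref{lem:imbalance}, the second because $Z_n\le t$, and the third because $V(\min(w,t))=V(w)$ for all $w$. Multiply by $\theta^n$ and sum over $n$.
\end{proof}

\subsection{Structure of the Optimal Policy}

\begin{theorem}\label{thm:disc}
For every $0<\theta<1$, a threshold policy $\pi_t$ is optimal for the discounted cost. One can take $t=\infty$ if $h$ is nonincreasing, and any minimizer $t\in\N$ of $f_\theta$ otherwise.
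\end{theorem}

\begin{proof}
The first case was settled in Section~\ref{sec:prelim}. In the second, $V$ is nonincreasing and tame, so $0\le\theta^N\E\,V(W_N)\le\theta^NV(-K-N)\to0$. Letting $N\to\infty$ in \eqref{eq:sum} gives
\begin{equation}\label{eq:value}
v_\theta^\pi(y)\ \ge\ c(y)+\frac{\theta\,m_\theta}{1-\theta}+\theta V(W_0),
\end{equation}
with equality for $\pi_t$. The right-hand side does not depend on $\pi$.
\end{proof}

\begin{theorem}\label{thm:avg}
A threshold policy $\pi_t$ is optimal for the average cost. One can take $t=\infty$ if $h$ is nonincreasing. Otherwise, one can take any minimizer $t\in\N$ of $f_1$, and the optimal average cost is $m_1$.
\end{theorem}

\begin{proof}
Again only the second case remains. Since $V\ge0$, the equality case of \eqref{eq:sum} with $\theta=1$ gives $g^{\pi_t}(y)\le m_1$.

Now let $\pi$ be any policy, and let $g_N=\frac1N\sum_{n<N}\E\,c(Y(n))$. Exchanging two nonnegative sums gives
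\[
(1-\theta)\,v^\pi_\theta(y)=\sum_{N\ge1}(1-\theta)^2N\theta^{N-1}\,g_N .
\]
The weights $(1-\theta)^2N\theta^{N-1}$ sum to $1$, and each tends to $0$ as $\theta\uparrow1$. This gives the first inequality below, which is the classical Abelian inequality. The rest follows from \eqref{eq:value} and Lemma~\ref{lem:f}:
\[
g^\pi(y)\ \ge\ \limsup_{\theta\uparrow1}\,(1-\theta)\,v^\pi_\theta(y)\ \ge\ \lim_{\theta\uparrow1}\theta\,m_\theta=m_1 .\qedhere
\]
\end{proof}

\subsection{Computing the Optimal Threshold}

Let the cost be linear, with $c_+$ and $c_-$ as in \eqref{eq:linear}. If $c_+=0$, then $h$ is nonincreasing and $t=\infty$ is optimal.

\begin{proposition}\label{prop:threshold}
Let $c_+>0$ and $R=c_-/c_+$. The threshold
\[
t_\theta=\left\lfloor\frac{\log(1+R)}{\log(1/\gamma_\theta)}\right\rfloor
\]
is optimal for the discounted cost if $0<\theta<1$, and for the average cost if $\theta=1$. Here $\gamma_1=\rho$ and, in general, $\gamma_\theta=\bigl(b-\sqrt{b^2-4pr}\bigr)/(2p)$ with $b=p+r+(1-\theta)/\theta$.
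\end{proposition}

\begin{proof}
Equation \eqref{eq:root} reads $p\gamma^2-b\gamma+r=0$. Its roots have product $\rho$, so $\gamma=\gamma_\theta\le\rho$ is the smaller one. Since $h(z)=h(0)+c_+z+(c_++c_-)z^-$, summing geometric series gives, for $z\in\N$,
\begin{equation}\label{eq:flinear}
f_\theta(z)=h(0)+c_+\Bigl(z-\frac{\gamma}{1-\gamma}\Bigr)+(c_++c_-)\frac{\gamma^{z+1}}{1-\gamma}.
\end{equation}
Thus $f_\theta(z+1)-f_\theta(z)=c_+\bigl(1-(1+R)\gamma^{z+1}\bigr)$, which is nonpositive exactly when $z+1\le t_\theta$. So $t_\theta$ minimizes $f_\theta$, and Theorems~\ref{thm:disc} and~\ref{thm:avg} apply.
\end{proof}

\begin{remark}
For $\theta=1$, \eqref{eq:flinear} is the function that \cite{CDB} derives from the stationary distribution under a threshold policy. There, it is minimized over the reals and the two neighboring integers are compared. The formula for $t_1$ gives the outcome of that comparison directly, up to ties.
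\end{remark}

\section{Complete Graphs Minus One Edge}\label{sec:minus}

The extension of the theorem to these graphs, also due to \cite{CDB}, needs only a few more lines. Consider the same model on a bipartite graph with at least two nodes on each side, in which every pair except $(d_{i^*},s_{j^*})$ is an edge. Let $\alpha_i>0$ and $\beta_j>0$ be the arrival probabilities. Stability requires that $\alpha=1-\alpha_{i^*}$ be larger than $\beta=\beta_{j^*}$. Define
\[
Px=\Bigl(\sum_{i\ne i^*}x_{d_i},\ x_{d_{i^*}},\ x_{s_{j^*}},\ \sum_{j\ne j^*}x_{s_j}\Bigr)\in\mathcal Q,
\]
with coordinates in the order $d_1,d_2,s_1,s_2$.

\begin{corollary}
Suppose that the cost of the state $(q,a)$ is $c(Pq,Pa)$, where $c$ satisfies Assumption~\ref{ass}. Let $t$ be given by Theorem~\ref{thm:disc} or Theorem~\ref{thm:avg}. Then the following policy is optimal for the corresponding criterion: on observing $x$, match as many items of $d_{i^*}$ and of $s_{j^*}$ as possible, and then any $(\delta(Px)-t)^+$ further pairs.
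\end{corollary}

\begin{proof}
The map $P$ is linear, and it sends edges to edges of the $N$-shaped graph. So, under any policy, $(PQ(n),PA(n))$ is the $N$-shaped model run under a policy in the sense of Section~\ref{sec:model}, with the same costs. The stated policy is feasible because $(d_{i^*},s_{j^*})$ is the only missing edge, and its image is $\pi_t$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The optimality of a threshold policy on the $N$-shaped graph follows from the single inequality \eqref{eq:key}, summed over time. The same computation gives the optimal threshold and the optimal cost under both criteria. The argument relies on the fact that one integer describes the queues once the end edges have been matched. It therefore does not address the separate results of \cite{CDB} on acyclic graphs, or their conjecture on the $W$-shaped graph. It would be interesting to know whether an explicit potential exists in that case, where two imbalances interact.

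\appendix
\section{Comparison with the Original Setting}\label{app}

This appendix is not used in the proofs above. It shows that no generality has been lost with respect to \cite{CDB}, where nonlinear costs are allowed under structural and growth conditions.

\paragraph{Structural conditions.}
In \cite{CDB}, for each arrival $a$, the function $c(\cdot,a)$ is nonnegative and nondecreasing along $e_{11}$, $e_{22}$ and $e_{21}$. It is convex along $e_{12}$ on $\{\delta\ge0\}$ and along $e_{21}$ on $\{\delta\le0\}$, and it satisfies $2c(0,a)\le c(e_{12},a)+c(e_{21},a)$. Average these conditions over $a$. The three monotonicity conditions give Assumption~\ref{ass}(a) and the monotonicity of $h$ on $\{z\le0\}$. The other three give $2h(z)\le h(z-1)+h(z+1)$ for $z\ge1$, $z\le-1$ and $z=0$, respectively. So Assumption~\ref{ass}(b) holds.

\paragraph{Growth conditions.}
In \cite{CDB}, there are also a positive function $w$ and constants $C,\kappa\ge1$ with $c\le Cw$, such that the following holds for all initial states $y$ and all deterministic Markov policies. First, $\E\,w(Y(1))\le\kappa w(y)$. Second, for each $\theta\in(0,1)$ there are $J\ge1$ and $\eta<1$, depending only on $\theta$, such that $\theta^J\E\,w(Y(J))\le\eta w(y)$. Iterating these bounds gives
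\[
\theta^n\,\E\,c(Y(n))\le C\kappa^J\eta^{\lfloor n/J\rfloor}w(y)\le C\kappa^Jw(y).
\]
Start from $y=(0,e_{11})$, and use the policy that matches as much as possible on the diagonal edge first and on the end edges next. Each arriving pair other than $e_{21}$ then leaves the queue lengths unchanged. So $Q(n+1)=B_ne_{21}$, where $B_n$ is binomial with parameters $n$ and $r$. Let $k\in\N$ and $n=\lceil k/r\rceil$, so that $\E B_n\ge k$. By Assumption~\ref{ass}(b) and Jensen's inequality for the piecewise linear extension of $h$,
\[
h(-k)\le\E\,h(-B_n)=\E\,c(Y(n+1))=O(\theta^{-k/r}).
\]
Since $\theta<1$ is arbitrary, Assumption~\ref{ass}(c) holds.

\paragraph{The average cost as a limit.}
In \cite{CDB}, the average cost is written as a limit, and optimality is proved in the $\limsup$ sense, as here. For the finite threshold of Theorem~\ref{thm:avg}, the limit does exist. Fix $\lambda\in(1,1/\rho)$. Then $\varphi(1/\lambda)<1$, because $\varphi$ is strictly convex and $\varphi(\rho)=\varphi(1)=1$. Under $\pi_t$, Lemma~\ref{lem:imbalance} gives
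\[
\E\,\lambda^{-W_n}\le\varphi(1/\lambda)\bigl(\lambda^{-t}+\E\,\lambda^{-W_{n-1}}\bigr),
\]
so $\E\,\lambda^{-W_n}$ is bounded. By Lemma~\ref{lem:potential}, $\lambda^zV(z)$ is bounded on $\Z$, so $\E\,V(W_N)$ is bounded too. The equality case of \eqref{eq:sum} with $\theta=1$ then shows that the time averages of the expected cost converge to $m_1$.

\end{document}
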